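\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\newtheorem{Corollary}[main]{Corollary}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\HP}{\mathbf{H}P}
\newcommand{\OP}{\mathbf{O}P}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

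\title{Double disk bundles, connected sums and ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that, in every dimension, a closed, simply connected manifold which is both a union of two disk bundles and a non-trivial connected sum is rationally elliptic. Such a manifold either has the integral cohomology ring of a connected sum of two projective spaces or is a rational homology sphere. In addition, a closed, simply connected manifold of dimension at least five and Lusternik--Schnirelmann category at most two is a union of two disk bundles if and only if it is elliptic over every field. For these manifolds, the Double-Soul Conjecture is therefore equivalent to the Bott Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{double disk bundle} is a closed manifold obtained by identifying the boundaries of two disk bundles. Such manifolds have been prominent in the study of non-negative sectional curvature ever since Cheeger \cite{Ch} found non-negatively curved metrics on connected sums of two compact, rank-one symmetric spaces. Grove's Double-Soul Conjecture \cite{Gr} predicted that all closed, simply connected, non-negatively curved manifolds are double disk bundles. It was motivated by the Bott Conjecture, according to which every such manifold $M$ is \emph{elliptic} over every field $\K$, meaning that the Betti numbers $\dim H_q(\Omega M;\K)$ of its loop space grow at most polynomially. For $\K=\Q$, this is the usual notion of rational ellipticity.

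The Double-Soul Conjecture has recently been disproved \cite{Ge,Sh,Th}, the smallest known counterexample having dimension $24$. These counterexamples are biquotients, so they show that an elliptic manifold need not be a double disk bundle. They say nothing about the opposite implication, which is the one relevant to the Bott Conjecture: when is a double disk bundle elliptic?

Some hypothesis is needed, since the product of a sphere with an arbitrary closed manifold is a double disk bundle. The known answers concern low dimensions and rational homology spheres. Simply connected double disk bundles of dimension four were classified by Ge and Radeschi \cite{GR}. DeVito, Galaz-Garc\'ia and Kerin \cite{DGK} classified those of dimension five, and proved rational ellipticity in dimensions six and seven when the second Betti number is small. Rational homology spheres were treated by DeVito and Kerin \cite{DK}. The purpose of this article is to answer the question, with no upper bound on the dimension or the Betti numbers, for the two most familiar sources of non-elliptic manifolds: connected sums and highly connected manifolds.

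\begin{main}\label{T:sum}
Let $M=M_1\#M_2$ be a smooth, closed, simply connected manifold, where neither summand is a homotopy sphere. If $M$ is a double disk bundle, then it is rationally elliptic. More precisely, one of the following holds:
\begin{enumerate}[(a)]
\item Each $M_j$ has the integral cohomology ring of some $\CP^m$, $\HP^m$ or $\OP^2$, and $M$ is elliptic over every field.
\item Both $M_j$ are rational homology spheres, and the torsion subgroups of $H_*(M_1;\Z)$ and $H_*(M_2;\Z)$ have coprime orders.
\end{enumerate}
\end{main}

Thus, apart from rational homology spheres, Cheeger's examples exhaust the possible cohomology rings. Theorem \ref{T:cat} below shows that case (b) does occur: an example is the connected sum of two $\sph^3$-bundles over $\sph^4$ with Euler numbers $3$ and $5$.

Theorem \ref{T:sum} rules out any extension of Cheeger's gluing to three summands. It also extends to all rational homotopy types the observation in \cite{DGK} that rational ellipticity is far from sufficient for a decomposition in dimensions five and six.

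\begin{Corollary}\label{C:three}
A connected sum of three or more smooth, closed, simply connected manifolds, none of them a rational homology sphere, is never a double disk bundle. Moreover, every smooth, closed, simply connected manifold of dimension at least five is rationally homotopy equivalent to infinitely many such manifolds which are not double disk bundles.
\end{Corollary}

The second result is an exact characterization. Recall that the Lusternik--Schnirelmann category of a $(k-1)$-connected $n$-manifold satisfies $\cat(M)\leq n/k$. Hence, the condition $\cat(M)\leq 2$ holds for all $(k-1)$-connected manifolds of dimension at most $3k-1$.

\begin{main}\label{T:cat}
Let $M$ be a smooth, closed, simply connected manifold of dimension $n\geq5$ with $\cat(M)\leq2$. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $M$ is a double disk bundle.
\item $M$ is elliptic over every field.
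\item $\dim H_*(M;\K)\leq4$ for every field $\K$.
\item $M$ is the union of two linear disk bundles, each over a point or over a sphere $\sph^a$ with $2\leq a\leq n/2$.
\end{enumerate}
In particular, the Double-Soul Conjecture and the Bott Conjecture are equivalent for such manifolds.
\end{main}

The bound on the category is optimal, since $\sph^2\times(\CP^2\#\CP^2\#\CP^2)$ is a rationally hyperbolic double disk bundle of category three. Together with \cite{Ba}, the case $n=5$ recovers the classification in \cite{DGK}. In that dimension, the equivalence of (b) and (c) is due to Paternain and Petean \cite{PP}. Theorem \ref{T:cat} also contains the result of \cite{DK} that a highly connected rational homology sphere which is a double disk bundle has cyclic middle homology.

The same method yields a restriction on all simply connected double disk bundles.

\begin{main}\label{T:half}
Let $M$ be a $(k-1)$-connected double disk bundle, $k\geq2$. Then, over every field, the sum of any $k$ consecutive Betti numbers of $M$ is at most half of the sum of all its Betti numbers.
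\end{main}

Where a decomposition is already known to exist, these results give new cases of the Bott Conjecture.

\begin{Corollary}\label{C:curv}
Let $M$ be a closed, simply connected Riemannian manifold of dimension at least five with non-negative sectional curvature. Suppose that $M$ contains a closed, embedded, totally geodesic hypersurface, or admits an isometric fixed-point-homogeneous action. If $M$ is a connected sum of two manifolds which are not homotopy spheres, then it is rationally elliptic. If $\cat(M)\leq2$, then it is elliptic over every field.
\end{Corollary}

Neither the general Bott Conjecture nor the question in \cite{Ge} of the lowest dimension of a counterexample to the Double-Soul Conjecture is settled here.

The proofs do not distinguish cases according to the ranks of the two disk bundles. The only input from the decomposition is the theorem of Grove and Halperin \cite{GH} that the homotopy fiber of the inclusion of the common boundary has periodic homology. The chains on this fiber form a module over the chains on $\Omega M$, and the manifolds excluded above are shown to carry no module of this kind. The main step in Theorem \ref{T:sum} is to tensor the module with a truncation of the loop-space chains of one summand. This turns statements about the fiber into relations in the Pontryagin ring of that summand.

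The action of the loop space on such fibers was used in \cite{Ge} when $M$ is a power of $\mathrm{E}_7$ or $\mathrm{E}_8$. The counting in Theorems \ref{T:cat} and \ref{T:half} is modeled on vanishing arguments for $L^2$-Betti numbers \cite{Lu}. The rational homotopy of connected sums was studied by Halperin and Lemaire \cite{HL}. There are also analogies with periodic resolutions over Gorenstein rings \cite{HS} and with connected sums of such rings \cite{AAM}, although no result from those papers is used.

\textbf{Organization:} Section \ref{S:prelim} fixes notation and recalls the necessary facts about loop spaces. In Section \ref{S:top}, thin modules are introduced and Theorem \ref{T:half} is proven. Section \ref{S:cat} contains the proof of Theorem \ref{T:cat}, and Section \ref{S:sum} those of Theorem \ref{T:sum} and the corollaries.

\section{Preliminaries}\label{S:prelim}

\subsection{Terminology and notation}

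A double disk bundle will be written $M=DB_-\cup_L DB_+$, where $DB_\pm\to B_\pm$ are smooth disk bundles over closed manifolds and $\sph^{\ell_\pm}\to L\to B_\pm$ are their boundary sphere bundles. When $M$ is simply connected, it may be assumed that $B_\pm$ are connected and $\ell_\pm\geq1$ \cite[Propositions 4.1 and 4.2]{DGK}.

The complement of an open disk in a closed $n$-manifold $M$ is denoted by $M^\circ$, so that $M=M^\circ\cup e^n$. Category is normalized so that spheres have category one.

Unless stated otherwise, chains, homology and tensor products are taken over a fixed field $\K$. The degree of a homogeneous element $u$ is $|u|$. The Poincar\'e series of a graded vector space $N$ is $N(t)=\sum_q \dim (N_q)\,t^q$. A statement holds \emph{in high degrees} if it holds in all but finitely many degrees.

\subsection{Loop-space homology}

Let $X$ be a simply connected, finite complex and let $R(X)=C_*(\Omega X)$ be the normalized singular chain complex of its Moore loop space. This is a differential graded bialgebra, natural in $X$, whose homology is the connected Hopf algebra $H_*(\Omega X)$.

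A \emph{module over $X$} will mean a non-negatively graded, differential graded left $R(X)$-module $\cN$. Its homology $N=H(\cN)$ is a module over $H_*(\Omega X)$. Set
\[
H_*(X;\cN)=\Tor^{R(X)}_*(\K,\cN).
\]
Modules can be pulled back along pointed maps, and the tensor product of two modules is again a module, by means of the coproduct of $R(X)$.

Three standard facts will be used. For the first, see \cite[Theorem 8.3]{FHT}. The other two are the theorem of Adams and Hilton \cite{AH}, in its minimal form over a field \cite{BL}. A \emph{model} of $X$ is a quasi-isomorphism of differential graded algebras $A=(T(V),d)\to R(X)$, where $T(V)$ is the tensor algebra on a positively graded vector space.

\begin{enumerate}
\item[(L1)] If $F$ is the homotopy fiber of a map $Y\to X$, then $C_*(F)$ is a module over $X$ and $H_*(X;C_*(F))\cong H_*(Y)$.

\item[(L2)] $X$ has a model which is \emph{minimal}, that is, $d(V)\subseteq T^{\geq2}(V)$. In a minimal model, $V_q\cong\widetilde H_{q+1}(X)$ and the quadratic part of $d$ is, up to signs, dual to the cup product. Taking the linear part of a cycle of degree $q>0$ induces the homology suspension $H_q(\Omega X)\to H_{q+1}(X)$.

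\item[(L3)] The free product of models of $X_1$ and $X_2$ is a model of $X_1\vee X_2$. If $Y=X\cup_f e^n$, $n\geq3$, and the cycle $\omega\in A$ represents the Hurewicz image of the adjoint $\sph^{n-2}\to\Omega X$ of $f$, then $A\to R(X)\to R(Y)$ extends to a model $(T(V\oplus\K z),d)$ of $Y$, with $|z|=n-1$ and $dz=\omega$.
\end{enumerate}
Being spherical, the class of $\omega$ in (L3) is primitive.

The groups $H_*(X;\cN)$ can be computed over any model $A=(T(V),d)$. The augmentation ideal $I=V\ox A$ is a semifree right $A$-module, as one sees by filtering $V$ by degree. Therefore,
\[
Q(A,\cN):=H(I\ox_A\cN)=\Tor^A(I,\cN),
\]
and $0\to I\to A\to\K\to0$ induces a long exact sequence
\begin{equation}\label{E:les}
\cdots\to H_{q+1}(X;\cN)\to Q_q(A,\cN)\xrightarrow{\ \mu\ }N_q\xrightarrow{\ \iota\ }H_q(X;\cN)\to\cdots.
\end{equation}
A cycle $h\in I$ and a class $u\in N$ determine a class $[h\ox u]\in Q(A,\cN)$, which satisfies $\mu[h\ox u]=hu$.

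\section{Topology of double disk bundles}\label{S:top}

A module $\cN$ over a closed, simply connected manifold $M$ will be called \emph{thin} if $H_*(M;\cN)$ is finite dimensional, $N$ is infinite dimensional, and the sequence $\dim N_q$ is bounded. In this case, $N(t)$ converges for $0<t<1$ and tends to infinity as $t\to1$.

\begin{proposition}\label{P:thin}
Over every field, a simply connected double disk bundle carries a thin module.
\end{proposition}

\begin{proof}
Let $F$ be the homotopy fiber of $L\to M$ and set $\cN=C_*(F)$. By (L1), $H_*(M;\cN)\cong H_*(L)$ is finite dimensional. The integral homology of $F$ is listed in \cite[Table 1.5]{GH}, for all $\ell_\pm\geq1$ and whether or not the sphere bundles are orientable. In each case, the groups $H_q(F;\Z)$, $q>0$, are finitely generated, periodic in $q$, and not all finite. The Universal Coefficient Theorem now shows that $\cN$ is thin.
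\end{proof}

For example, if both bundles are orientable, then the Poincar\'e series of $F$ is
\[
\frac{(1+t^{\ell_-})(1+t^{\ell_+})}{1-t^{\ell_-+\ell_+}}.
\]
The advantage of working with modules rather than fibrations is that one thin module gives rise to many others.

\begin{lemma}\label{L:tensor}
Let $\cN$ be a thin module over $M$, and let $\cG$ be a module over $M$ whose homology $G$ is non-zero and finite dimensional. Then $\cN\ox\cG$ is thin.
\end{lemma}

\begin{proof}
The homology $N\ox G$ is infinite dimensional and has bounded dimension in each degree. Let $\cG^q\subseteq\cG$ be the submodule spanned by the cycles of degree $q$ and all elements of higher degree. Then $\cG^0=\cG$, and $\cG^q$ is acyclic for large $q$. The natural map $\cG^q/\cG^{q+1}\to G_q$ is a quasi-isomorphism of modules. Here $R(M)$ acts on $G_q$ through its augmentation, since $H_0(\Omega M)=\K$.

Consequently, $\cN\ox\cG$ has a finite filtration whose subquotients are either acyclic or quasi-isomorphic to finite sums of shifted copies of $\cN$. The long exact sequences for $\Tor$ show that $H_*(M;\cN\ox\cG)$ is finite dimensional.
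\end{proof}

The finiteness of $H_*(M;\cN)$ will be used mainly in the following form.

\begin{lemma}\label{L:exact}
Suppose that $M\simeq X\cup_f e^n$, and let $A$ and $\omega$ be as in {\rm(L3)}. If $\cN$ is a module over $M$ with $H_*(M;\cN)$ finite dimensional, then
\[
N_{q-n+2}\xrightarrow{\ u\,\mapsto\,[\omega\ox u]\ }Q_q(A,\cN)\xrightarrow{\ \mu\ }N_q
\]
is exact for all sufficiently large $q$.
\end{lemma}

\begin{proof}
Let $A'=T(V\oplus\K z)$ be the model of $M$ in (L3), with augmentation ideal $I'$. The complex $I'\ox_{A'}\cN=(V\oplus\K z)\ox\cN$ contains $I\ox_A\cN=V\ox\cN$ as a subcomplex, with quotient $z\ox\cN$. Since $dz=\omega$, the connecting homomorphism is $u\mapsto[\omega\ox u]$. Its image is thus the kernel of $Q(A,\cN)\to Q(A',\cN)$. By \eqref{E:les} for $A'$, the map $\mu\colon Q(A',\cN)\to N$ is an isomorphism in high degrees, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:half}]
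Let $\cN$ be a thin module and $A=(T(V),d)$ a minimal model of $M$. The groups $H_*(M;\cN)$ are computed by the mapping cone of $I\ox_A\cN\to\cN$, whose underlying graded vector space is $H_*(M)\ox\cN$. Filter it by the degree of the first factor. This gives a spectral sequence with finitely many columns, with $E^1_{i,q}=H_i(M)\ox N_q$, and with $E^\infty$ finite dimensional.

Since $V$ lies in degrees at least $k-1$ and $A$ is minimal, every term of the differential, other than the differential of $\cN$, lowers the filtration by at least $k$. Thus $d^r=0$ for $1\leq r<k$.

Let $W$ be a set of $k$ consecutive integers. No non-zero differential joins two columns indexed by $W$. Hence, whenever a differential removes a subspace from these columns, it removes a subspace of equal dimension and adjacent total degree from the other columns. Writing $b_i=\dim H_i(M)$, it follows that
\[
N(t)\sum_{i\in W}b_it^i\ \leq\ t^{-1}N(t)\sum_{i\notin W}b_it^i+\dim E^\infty,\qquad 0<t<1.
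\]
Dividing by $N(t)$ and letting $t\to1$ yields $\sum_{i\in W}b_i\leq\sum_{i\notin W}b_i$.
\end{proof}

\section{Double disk bundles of category at most two}\label{S:cat}

Double disk bundles and elliptic manifolds can be treated simultaneously by allowing polynomial growth in the definition of a thin module.

\begin{proposition}\label{P:four}
Let $M$ be a closed, simply connected manifold of dimension $n\geq4$ with $\cat(M)\leq2$. Suppose that $\cN$ is a module over $M$ such that $H_*(M;\cN)$ is finite dimensional, while $N$ is infinite dimensional and $\dim N_q$ grows at most polynomially. Then $\dim H_*(M)\leq4$.
\end{proposition}

\begin{proof}
It will first be shown that the homology suspension maps onto $H_i(M)$ for $0<i<n$. Let $\gamma_r\colon G_r\to M$ be the Ganea fibrations; see \cite{CLOT}. Up to homotopy, $\gamma_1$ is the evaluation map $\Sigma\Omega M\to M$, the space $G_2$ is obtained from $G_1$ by attaching a cone, and $\gamma_2$ extends $\gamma_1$. As $\cat(M)\leq2$, the map $\gamma_2$ has a section, so $\gamma_2^*$ is injective.

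Suppose that $x\in H^i(M)$, $0<i<n$, satisfies $\gamma_1^*x=0$. For each $y\in H^{n-i}(M)$, the class $\gamma_2^*x$ vanishes on $G_1$ and $\gamma_2^*y$ vanishes on the cone. Their product is therefore zero, whence $xy=0$. By Poincar\'e duality, $x=0$. Thus $\gamma_1^*$ is injective in degree $i$, which is dual to the assertion.

Now let $A=(T(V),d)$ be a minimal model of $M^\circ$. Then $V$ lies in degrees at most $n-3$ and $\dim V=\dim H_*(M)-2$. The model $T(V\oplus\K z)$ of $M$ is also minimal, and it agrees with $A$ in degrees at most $n-2$. By (L2), each element of a homogeneous basis of $V$ is the linear part of a cycle in $A$. These cycles freely generate $A$, so it may be assumed that $d=0$ on $A$. Consequently, $Q(A,\cN)=V\ox N$.

By Lemma \ref{L:exact}, there is a constant $C$ such that
\[
V(t)N(t)\leq(1+t^{n-2})N(t)+C,\qquad 0<t<1.
\]
Dividing by $N(t)$ and letting $t\to1$ gives $\dim V\leq2$.
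\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cat}]
Propositions \ref{P:thin} and \ref{P:four} show that (a) implies (c). To see that (b) implies (c), apply Proposition \ref{P:four} to $\cN=R(M)$. Indeed, $H_*(M;R(M))=\K$, and $H_*(\Omega M)$ is infinite dimensional, since otherwise the top corner of the Serre spectral sequence of the path fibration would survive. As (d) clearly implies (a), two implications remain.

Assume (c). Recall that each cyclic summand of $p$-power order in $H_*(M;\Z)$ contributes two to the total Betti number modulo $p$. Hence, if $M$ is not a rational homology sphere, its homology is torsion free. If $M$ is a rational homology sphere, there is at most one such summand for each prime $p$. In that case, Poincar\'e duality forces all torsion to lie in degree $(n-1)/2$, where it forms a cyclic group.

If $n=5$, then $H_2(M;\Z)$ is cyclic. By \cite{Ba}, $M$ is $\sph^5$, the Wu manifold, or an $\sph^3$-bundle over $\sph^2$, and each of the latter manifolds is constructed there as a union of two linear $D^3$-bundles over $\sph^2$.

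If $n\geq6$, Smale's theorem on minimal handle decompositions \cite[Theorem 6.1]{Sm} provides a decomposition of $M$ whose handles have indices
\[
(0,n),\qquad (0,n/2,n)\qquad\text{or}\qquad(0,a,n-a,n),\quad 2\leq a\leq n/2.
\]
After turning the upper handles upside down, $M$ is the union of two pieces, each a disk or a disk with one $a$-handle attached, where $2\leq a\leq n/2$. Since $2(n-1)>3a$, the attaching embedding $\sph^{a-1}\to\sph^{n-1}$ is isotopic to the standard one \cite{Hae}. A piece of the second kind is therefore a linear disk bundle over $\sph^a$. This proves (d).

Finally, assume (d). Then $\ell_\pm\geq2$, so $L$ and the homotopy fiber $F$ of $L\to M$ are simply connected. The Betti numbers of $\Omega\sph^{\ell_-}$, $\Omega B_-$ and $F$ are bounded. The Serre spectral sequences of the principal fibrations $\Omega\sph^{\ell_-}\to\Omega L\to\Omega B_-$ and $\Omega L\to\Omega M\to F$ now yield (b).
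\end{proof}

\section{Double disk bundles which are connected sums}\label{S:sum}

Theorem \ref{T:sum} will be deduced from the following statement over a single field.

\begin{theorem}\label{T:field}
Let $M=M_1\#M_2$ be a closed, simply connected $n$-manifold, where neither summand is a $\K$-homology sphere. If $M$ carries a thin module, then each of the algebras $H^*(M_j;\K)$ is generated by one element.
\end{theorem}

Some notation is needed first. For $j\in\{1,2\}$, let $k_j$ be the lowest positive degree in which $M_j$ has non-trivial homology, so that $2\leq k_j\leq n/2$. Choose a minimal model $A_j=(T(V_j),d)$ of $M_j^\circ$, with augmentation ideal $I_j$. Let $\omega_j\in A_j$ be a cycle corresponding, as in (L3), to the attaching map $f_j$ of the top cell of $M_j$. By Poincar\'e duality, the lowest and highest degrees occurring in $V_j$ are $k_j-1$ and $n-k_j-1$. As $|\omega_j|=n-2$, the cycle $\omega_j$ has no linear part.

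Fix a homogeneous basis of $V_j$, and a basis element $w_j$ of the highest degree. Every $h\in I_j$ is uniquely a sum $\sum_v v\,h_v$ over the basis, with $h_v\in A_j$. Define
\[
\partial_j\colon I_j\to A_j,\qquad \partial_j(h)=h_{w_j}.
\]
This is a map of right $A_j$-modules. For degree reasons, $w_j$ does not occur in the differential of any generator, so $\partial_j$ commutes with $d$ up to the sign $(-1)^{|w_j|}$. Set
\[
v_j=\partial_j(\omega_j).
\]
This is a cycle of degree $k_j-1$, and hence lies in $V_j$. By (L2) and (L3), the quadratic part of $\omega_j$ is dual to the cup-product pairing of $M_j$. That pairing is non-degenerate, so $v_j\neq0$.

Since $M\simeq(M_1^\circ\vee M_2^\circ)\cup_{f_1+f_2}e^n$, it has a model $T(V_1\oplus V_2\oplus\K z)$ with $dz=\omega_1+\omega_2$. Therefore, on the homology $N$ of any module $\cN$ over $M$, the cycles $\omega_1$ and $-\omega_2$ induce the same operator. It will be denoted by $\theta$.

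Write $Q^j=Q(A_j,\cN)$. The space $Q$ associated to the free product of $A_1$ and $A_2$ is $Q^1\oplus Q^2$. If $\cN$ is thin, Lemma \ref{L:exact} thus shows that, for classes $\alpha_j\in Q^j$ of the same, sufficiently high degree,
\begin{equation}\label{E:key}
\mu(\alpha_1)+\mu(\alpha_2)=0\quad\Longrightarrow\quad(\alpha_1,\alpha_2)=([\omega_1\ox m],[\omega_2\ox m])\ \text{ for some } m\in N.
\end{equation}

The next two lemmas give identities which hold in every thin module.

\begin{lemma}\label{L:image}
If $\cN$ is a thin module over $M$ and $h\in I_1$ is a homogeneous cycle, then $v_1hN\subseteq\theta N$ in high degrees.
\end{lemma}

\begin{proof}
For $j\in\{1,2\}$, consider the graded subspaces
\[
K_j=\mu(Q^j)\qquad\text{and}\qquad J_j=\{u\in N\mid v_ju\in\theta N\}
\]
of $N$. By \eqref{E:les}, $K_j$ is the kernel of $\iota_j\colon N\to\Tor^{A_j}(\K,\cN)$. It contains $aN$ for every cycle $a\in I_j$ and, in particular, it contains $\theta N$. From \eqref{E:key} it follows that
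\begin{equation}\label{E:cap}
K_1\cap K_2=\theta N\quad\text{in high degrees.}
\end{equation}

The next step is to show that
\begin{equation}\label{E:JK}
J_j\subseteq K_j\quad\text{in high degrees.}
\end{equation}
Choose a homogeneous linear functional $\varepsilon$ on $V_j$ with $\varepsilon(v_j)=1$, and extend it to $I_j$ by zero on $T^{\geq2}(V_j)$. By minimality, $\varepsilon\colon I_j\to\K$ is a map of differential graded right $A_j$-modules. It therefore induces a map
\[
\varepsilon_*\colon Q^j=\Tor^{A_j}(I_j,\cN)\to\Tor^{A_j}(\K,\cN).
\]
If $a\in I_j$ is a cycle, then left multiplication by $a$, followed by $\varepsilon$, is $\varepsilon(a)$ times the augmentation of $A_j$. Hence, $\varepsilon_*[a\ox u]=\pm\varepsilon(a)\,\iota_j(u)$.

Now let $u\in J_j$ have high degree, and write $v_ju=\omega_jm'$. The class $[v_j\ox u]-[\omega_j\ox m']$ lies in the kernel of $\mu$. Applying \eqref{E:key}, with the other component equal to zero, gives $[v_j\ox u]=[\omega_j\ox m]$ for some $m\in N$. Since $\varepsilon(v_j)=1$ and $\varepsilon(\omega_j)=0$, applying $\varepsilon_*$ yields $\iota_j(u)=0$. This proves \eqref{E:JK}.

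Multiplication by $v_1$ embeds $N/J_1$ in $K_1/\theta N$. By \eqref{E:cap}, the latter embeds in $N/K_2$ in high degrees. The same is true with the indices interchanged. Together with \eqref{E:JK}, this gives, for all large $q$,
\begin{align*}
\dim(N/K_1)_q&\leq\dim(N/J_1)_q\leq\dim(N/K_2)_{q+|v_1|}\\
&\leq\dim(N/J_2)_{q+|v_1|}\leq\dim(N/K_1)_{q+|v_1|+|v_2|}.
\end{align*}
Thus $\dim(N/K_1)_q$ is eventually non-decreasing along each residue class modulo $|v_1|+|v_2|$. As $\cN$ is thin, it is also bounded, and so eventually constant along each class. All of the inequalities are then equalities, and $J_1=K_1$ in high degrees. Since $hN\subseteq K_1$, the lemma follows.
\end{proof}

Lemma \ref{L:image} says nothing when $\theta$ is invertible. In that case, a different identity is available.

\begin{lemma}\label{L:inverse}
Let $\cN$ be a thin module over $M$ for which $\theta$ is bijective in high degrees, and let $h\in I_1$ be a homogeneous cycle. Then
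\[
v_1\,\theta^{-1}(hu)=\partial_1(h)\,u
\]
for all $u\in N$ of sufficiently high degree.
\end{lemma}

\begin{proof}
The class $[h\ox u]-[\omega_1\ox\theta^{-1}(hu)]\in Q^1$ lies in the kernel of $\mu$. By \eqref{E:key}, it equals $[\omega_1\ox m]$ for some $m\in N$. Applying $\mu$ gives $\theta m=0$, so $m=0$. Hence,
\[
[h\ox u]=[\omega_1\ox\theta^{-1}(hu)].
\]
The map $\partial_1$ induces a map $Q^1\to N$ which sends $[a\ox u]$ to $\partial_1(a)u$. Applying it to both sides completes the proof, since $\partial_1(\omega_1)=v_1$.
\end{proof}

These identities will now be applied to a thin module which contains a copy of the Pontryagin ring of $M_1$ in a range of degrees. Let $p\colon M\to M_1$ be the collapse map. For a cycle $a\in A_1$, denote by $\bar a\in H_*(\Omega M_1)$ the image of its class under $M_1^\circ\to M\xrightarrow{p}M_1$. This composition is homotopic to the inclusion, so $\bar\omega_1=0$.

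\begin{proposition}\label{P:zero}
If $M$ carries a thin module, then $\bar v_1\bar h=0$ for every homogeneous cycle $h\in I_1$.
\end{proposition}

\begin{proof}
Suppose that $\bar v_1\bar h\neq0$, and set $r=|v_1|+|h|$. Let $\cG$ be the quotient of $R(M_1)$ by the ideal spanned by the boundaries of degree $r$ and all elements of higher degree. Regard $\cG$ as a module over $M$ via $p$. Its homology $G=H_{\leq r}(\Omega M_1)$ is finite dimensional. If $\cN$ is a thin module over $M$, then so is $\cN\ox\cG$, by Lemma \ref{L:tensor}.

The algebra $H_*(\Omega M)$ acts on $N\ox G$ through its coproduct. Therefore, for a homogeneous cycle $a\in A_1$ and homogeneous $u\in N$, $g\in G$,
\begin{equation}\label{E:lead}
a(u\ox g)\in\pm\,u\ox\bar ag+N\ox G_{<|a|+|g|}.
\end{equation}
Moreover, the class of $\omega_1$ is primitive and $\bar\omega_1=0$. Hence, the operator $\theta$ on $N\ox G$ is $\theta\ox1$.

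Let $u\in N$ have high degree. By Lemma \ref{L:image}, applied to $\cN\ox\cG$, the element $v_1h(u\ox1)$ lies in $\theta N\ox G$. By \eqref{E:lead}, its component in $N\ox G_r$ is $\pm u\ox\bar v_1\bar h$. Since $\bar v_1\bar h\neq0$, it follows that $u\in\theta N$.

Thus $\theta\colon N_q\to N_{q+n-2}$ is surjective for all large $q$. The numbers $\dim N_q$ are then eventually non-increasing, and so eventually constant, along each residue class modulo $n-2$. Consequently, $\theta$ is bijective in high degrees on $N$, and hence also on $N\ox G$.

Lemma \ref{L:inverse} now applies to $\cN\ox\cG$. As $N$ is infinite dimensional, there is a non-zero $u\in N$ of degree high enough that
\[
v_1\,\theta^{-1}\big(h(u\ox1)\big)=\partial_1(h)(u\ox1).
\]
By \eqref{E:lead}, the component of the left-hand side in $N\ox G_r$ is $\pm\theta^{-1}u\ox\bar v_1\bar h$, which is non-zero. On the other hand, the cycle $\partial_1(h)$ has degree $|h|-|w_1|<r$, so the right-hand side has no component in $N\ox G_r$. This is a contradiction.
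\end{proof}

\begin{proof}[Proof of Theorem \ref{T:field}]
By symmetry, it suffices to consider $M_1$. Write $H=H_*(\Omega M_1)$, $v=\bar v_1$ and $k=k_1$. The minimal model of $M_1$ given by (L3) agrees with $A_1$ in degrees at most $n-2$. Hence, $v\neq0$, and every class in $H$ of degree at most $n-2$ is represented by a cycle in $A_1$. By Proposition \ref{P:zero},
\begin{equation}\label{E:kill}
vH_q=0\qquad\text{for }0<q\leq n-2.
\end{equation}
In particular, $v^2=0$. Since $v$ has the lowest positive degree in $H$, it is primitive, so $\K\oplus\K v$ is a Hopf subalgebra of $H$. By \cite[Theorem 4.4]{MM}, $H$ is a free left module over this subalgebra. The kernel of left multiplication by $v$ is therefore $vH$.

It follows from \eqref{E:kill} that $H_q=vH_{q-k+1}$ for $0<q\leq n-2$. A second application of \eqref{E:kill} shows that, in this range, $H_q$ vanishes unless $q=k-1$, and that $H_{k-1}=\K v$.

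Consider the cohomology spectral sequence of the path fibration over $M_1$. For $0<i<n$, a differential with target $E^{i,0}$ starts in a row $q$ with $0<q\leq n-2$, and hence in the row $q=k-1$. Thus $H^i(M_1)=x\cdot H^{i-k}(M_1)$, where $x\in H^k(M_1)$ is the transgression of a generator of $H^{k-1}(\Omega M_1)$. The same equality holds for $i=n$, by Poincar\'e duality. Therefore, $x$ generates $H^*(M_1)$.
\end{proof}

It remains to combine the information obtained over the various fields.

\begin{proof}[Proof of Theorem \ref{T:sum}]
Since $M_j$ is simply connected and not a homotopy sphere, it fails to be a homology sphere over some field. If it is not a rational homology sphere, then it fails over every field. Hence, if there is no field over which both summands fail to be homology spheres, then (b) holds.

Suppose that there is such a field $\K$. By Proposition \ref{P:thin} and Theorem \ref{T:field},
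\[
H^*(M_j;\K)\cong\K[x_j]/(x_j^{m_j+1}),\qquad m_j\geq2.
\]
The degree $k$ of $x_j$ is even. In characteristic other than two, this follows from $x_j^2\neq0$. In characteristic two, it may be assumed that $\K=\Z_2$, and an odd $k\geq3$ would give $x_j^2=\mathrm{Sq}^1\mathrm{Sq}^{k-1}x_j=0$, since $H^{2k-1}(M_j;\K)=0$.

Thus $\chi(M_j)=m_j+1\geq3$, so that neither summand is a homology sphere over any field. The preceding argument then applies to every field. It follows that $H^*(M_j;\Z)$ is torsion free, and that the powers of a generator of lowest positive degree are, up to degree $n$, non-zero modulo every prime. Hence, $H^*(M_j;\Z)\cong\Z[x_j]/(x_j^{m_j+1})$. For such a ring with $m_j\geq2$, either $|x_j|\in\{2,4\}$, or $|x_j|=8$ and $m_j=2$; see \cite{Ad} and \cite[Section 4.L]{Hat}.

Finally, over every field,
\[
H^*(M;\K)\cong\K[x_1,x_2]/(x_1x_2,\ x_1^{m_1}\pm x_2^{m_2})
\]
is a complete intersection. By \cite{Ta}, $\Tor^{H^*(M;\K)}(\K,\K)$ has polynomial growth, and the Eilenberg--Moore spectral sequence shows that $M$ is elliptic over $\K$. This proves (a). In case (b), $M$ is a simply connected rational homology sphere, and so it is rationally elliptic as well.
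\end{proof}

\begin{proof}[Proof of Corollary \ref{C:three}]
The rational cohomology of a connected sum of two or more manifolds which are not rational homology spheres is not generated by one element. The first statement therefore follows from Theorem \ref{T:sum}.

For the second, let $M$ have dimension $n\geq5$. For each prime $p$, choose a simply connected rational homology $n$-sphere $Y_p$ whose torsion is a non-trivial $p$-group. For $n=5$, such manifolds are provided by \cite{Ba}. For $n\geq6$, take the boundary of a smooth regular neighborhood of the Moore space $\sph^2\cup_pe^3$ in $\R^{n+1}$. The manifolds $(M\#Y_p)\#Y_p$ have pairwise distinct integral homology, and each collapses onto $M$ by a rational homotopy equivalence. Their two summands satisfy neither alternative of Theorem \ref{T:sum}, so none is a double disk bundle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:curv}]
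A connected, closed, embedded, totally geodesic hypersurface separates $M$ into two compact, non-negatively curved manifolds with convex boundary. Each is a disk bundle, by the Soul Theorem \cite{CG}. In the fixed-point-homogeneous case, $M$ is a double disk bundle by \cite{Sp}. The conclusions now follow from Theorems \ref{T:sum} and \ref{T:cat}.
\end{proof}

\end{document}
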